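\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{re}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{pr}[defi]{Proposition}

\title[Transversality for general complete intersections]{Thom--Mather transversality for general complete intersections of any degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14B05, 14M10, 58K40}

\begin{document}

\begin{abstract}
We determine how a general complete intersection $X\subset\PP^N$ of multidegree $(d_1,\ldots,d_c)$ can touch the members of a smooth family $T$ of hypersurfaces of degree $m<\min d_i$. The degrees are not assumed to be large. Every $Y\in T$ is tangent to $X$ at finitely many smooth points of $Y$, the coranks $r_j$ of these tangencies satisfy
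$$\sum_j\Big(1+\frac{r_j(r_j+1)}{2}\Big)\le\dim T,$$
and $T$ is a simultaneous versal deformation of all the simple singularities among them. If $X$ is a surface, then the equisingular strata are smooth of the expected codimension for all types of tangencies. For hyperplanes this extends Bruce's description of the dual of a general hypersurface of large degree to complete intersections of all degrees $d_i\ge2$.

If in addition $\max d_i\ge4$, then a given collection of isolated hypersurface singularities is the set of singularities of a hyperplane section of a general $X$ if and only if its total Tjurina number is at most $N$. We also prove the genericity of the distance functions on general real complete intersections of degrees $d_i\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{br} Bruce described the dual variety of a general hypersurface $X\subset\PP^N$ for small $N$ and sufficiently large degree. The hyperplane sections of $X$ then have only simple singularities, and these are versally deformed by moving the hyperplane. This is the algebraic counterpart of the theorems of Looijenga, Wall and Montaldi \cite{lo,wall,mo} on the contact of a generic smooth submanifold with hyperplanes, spheres and other families. Such transversality is also the hypothesis under which enumerative formulas like those of Kazarian \cite{ka} count distinct solutions.

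The degree has to be large in the usual proof because one interpolates jets at several points. Whether the conclusion holds in small degree has been decided only in special cases. McCrory and Shifrin \cite{ms} treated surfaces in $\PP^3$, and together with Varley \cite{msv} hypersurfaces in $\PP^4$. By the results of Shustin and Tyomkin \cite{st} and du Plessis and Wall \cite{pw}, the forms of degree $d$ deform versally the singularities of a hypersurface of degree $d$ whose total Tjurina number is less than $16$ for $d=3$, less than $18$ for $d=4$, and less than $4(d-1)$ for $d\ge5$. This covers hyperplane sections of hypersurfaces within these bounds, but the Tjurina numbers that occur grow with $N$. The recent genericity theorems for distance functions on real varieties \cite{dr,glrs} also rest on interpolation. To our knowledge the problem has remained open for hypersurfaces of fixed degree and large dimension, for complete intersections, and for contact with hypersurfaces of higher degree.

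Here we solve it. Let $X\subset\PP^N$ be a general complete intersection of multidegree $(d_1,\ldots,d_c)$ and let $T$ be any smooth family of hypersurfaces of degree $m<\min d_i$. In Section \ref{secG} we prove that the contact of $X$ with the members of $T$, at their smooth points, is transversal to any given submanifold of multijets which is modular in the sense of Mather \cite{ma}. The inequality $m<\min d_i$ cannot be weakened. In Section \ref{secS} we deduce that $T$ deforms versally all simple tangencies of each of its members, and that there are no other tangencies if $\dim T\le6$.

For surfaces we obtain a result for all types of singularities. In particular, on a general surface of degree $d$ in $\PP^3$, the Severi varieties of $|\OO_X(m)|$, $m<d$, are smooth of the expected dimension at every curve cut out by a surface which is smooth along it. Moreover, every such curve is a limit of nodal curves with the same delta invariant, which answers the question of Dedieu and Sernesi \cite{ds} for these curves. Earlier results give one regular component of the Severi variety \cite{cc,cfz}, or regularity for $m>2d-8$ and a restricted number of nodes \cite{cs}.

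Section \ref{secD} deals with hyperplanes. There we extend Bruce's theorem to all $d_i\ge2$. For $\max d_i\ge4$ we show that given isolated singularities with Tjurina numbers $\tau_1,\ldots,\tau_k$ are the singularities of a hyperplane section of a general $X$ exactly when
$$\tau_1+\cdots+\tau_k\le N.$$
The last section applies the results to spheres and real varieties of degrees $d_i\ge3$.

In small degree the jets of the equations of $X$ cannot be prescribed at will, so the parametric transversality theorem does not apply. We get round this by the strategy of Mather's theorem on generic projections \cite{ma}: Sard's theorem is used without a submersivity assumption, and the missing directions are recovered from a module structure. The new point is that varying the equations of $X$ produces all polynomials of degree $m+1$ multiplied by a unit (Lemma \ref{variation}). These can be compensated by polynomials of degree $m$ only if a certain Hilbert function has already stopped growing.

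\section{General complete intersections}\label{secG}

We work over $\C$. Fix integers $1\le c<N$ and $d_1,\ldots,d_c>m\ge1$, and put $n=N-c$. Let $R_k$ be the space of forms of degree $k$ on $\PP^N$. We denote by $\Omega\subset R_{d_1}\times\cdots\times R_{d_c}$ the open set of those $F=(F_1,\ldots,F_c)$ which define a smooth scheme $X=X_F$ of dimension $n$. A property holds for a \emph{general} $X$ if it holds on a non-empty Zariski open subset of $\Omega$.

Let $T\subset\PP(R_m)$ be a smooth locally closed subvariety of dimension $e$, and let $\widehat T\subset R_m\setminus\{0\}$ be the cone over it. For $P\in\widehat T$ we write $Y=Y_P$ for the hypersurface $\{P=0\}$ and $V_P\subset R_m$ for the tangent space of $\widehat T$ at $P$. Thus $P\in V_P$ and $\dim V_P=e+1$.

\begin{defi}
A point $x\in X\cap Y$ is a \emph{point of tangency} if $d_xP\ne0$ and $d_xP$ vanishes on $T_xX$.
\end{defi}

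Given distinct points of tangency $x_1,\ldots,x_k$, we choose an affine chart $\C^N$ containing them and regard forms as polynomials. Put
$$\OO=\prod_{j=1}^k\OO_{X,x_j},\qquad f=P|_X\in\OO,$$
where the local rings are analytic, and let $J(f)\subset\OO$ be the Jacobian ideal. Near the points $x_j$ the scheme $\Sing(X\cap Y)$ is defined by the Tjurina ideal $(f)+J(f)$. Suppose that the singularities are isolated. By the infinitesimal criterion of versality \cite[II.1]{gls}, the family $T$ induces a simultaneous versal deformation of the germs $(X\cap Y,x_j)$ if and only if $V_P\to\OO/((f)+J(f))$ is onto.

The algebraic part of the argument is the next lemma.

\begin{lem}\label{growth}
Let $A$ be a finite-dimensional quotient of a polynomial ring, and let $A_k\subset A$ be the image of the polynomials of degree at most $k$. Let $\lambda_1,\ldots,\lambda_c\in A$ generate the unit ideal. If a linear subspace $V\subset A_m$ contains $\lambda_iA_{m+1}$ for every $i$, then $V=A$.
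\end{lem}

\begin{proof}
The ring $A$ has finitely many maximal ideals, so a general linear combination $\lambda$ of the $\lambda_i$ is a unit. From $\lambda A_{m+1}\subset V\subset A_m\subset A_{m+1}$ we get $A_{m+1}=A_m$ by comparing dimensions. Since $A_{k+1}$ is spanned by $A_1A_k$, it follows that $A_k=A_m$ for all $k\ge m$. Therefore $A_{m+1}=A$ and $V\supset\lambda A=A$.
\end{proof}

\begin{defi}
A \emph{family of tangencies} is a smooth variety $B$ with a morphism
$$B\ni b\mapsto(F,P,x_1,\ldots,x_k)\in\Omega\times\widehat T\times(\PP^N)^k$$
such that the $x_j$ are always distinct points of tangency of $X_F$ and $Y_P$.

Let $(F_t,P_t,x_j(t))$ come from a holomorphic arc in $B$ passing through $b$ at $t=0$. Choose local parametrizations $\varphi_{j,t}:(\C^n,0)\to(X_{F_t},x_j(t))$ holomorphic in $t$, and put $f_t=(P_t\circ\varphi_{j,t})_j$. The derivative $\dot f$ at $t=0$, regarded as an element of $\OO$ by means of the $\varphi_{j,0}$, is called a \emph{variation of $f$ along $B$}.
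\end{defi}

\begin{lem}\label{variation}
There are $\lambda_1,\ldots,\lambda_c\in\OO$ which generate the unit ideal and such that every variation of $f$ at $b$ satisfies
$$\dot f\equiv\dot P-\sum_{i=1}^c\lambda_i\dot F_i\pmod{J(f)}.$$
\end{lem}

\begin{proof}
We work near one point $x_j$ and drop the index $j$ from $\varphi$. Choose ambient vector fields $\nu_1,\ldots,\nu_c$ along $X$ with $dF_i(\nu_l)=\delta_{il}$, and put $\lambda_i=dP(\nu_i)$. At $x_j$ the form $dP$ is non-zero and vanishes on $T_{x_j}X$, so some $\lambda_i(x_j)$ is non-zero.

Differentiating $F_{i,t}\circ\varphi_t=0$ gives $\dot F_i+dF_i(\dot\varphi)=0$. Hence $\dot\varphi=\xi-\sum\dot F_i\nu_i$ with $\xi$ tangent to $X$, and
$$\dot f=\dot P+dP(\dot\varphi)=\dot P-\sum\lambda_i\dot F_i+\xi f.\qedhere$$
\end{proof}

\begin{pr}\label{key}
Let $B$ be a family of tangencies. For a general $F$ and every $b\in B$ over $F$ the following holds. If an ideal $I\subset\OO$ of finite colength contains $f$, $J(f)$ and all variations of $f$ along $B$, then $V_P\to\OO/I$ is onto. In particular $\dim\OO/I\le e$.
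\end{pr}

\begin{proof}
By generic smoothness, for a general $F$ the map $B\to\Omega$ is a submersion at every point $b$ over $F$. Fix $i$ and $G\in R_{d_i}$. There is an arc through $b$ with $\dot F_i=G$ and $\dot F_l=0$ for $l\ne i$. Along this arc $\dot P\in V_P$, and $\dot P-\lambda_iG\in I$ by Lemma \ref{variation}.

The algebra $A=\OO/I$ is a quotient of the polynomial ring of the chart. We have shown that the image $V\subset A_m$ of $V_P$ contains $\lambda_iA_{d_i}\supset\lambda_iA_{m+1}$ for every $i$. So $V=A$ by Lemma \ref{growth}. The last assertion holds because $P\in V_P$ maps to zero.
\end{proof}

Let $\OO_n=\C\{u_1,\ldots,u_n\}$, with maximal ideal $\mm$. The following notion is that of \cite{ma}, adapted to contact equivalence of functions.

\begin{defi}
A smooth subvariety $W\subset(\mm/\mm^{r+1})^k$ is \emph{modular} if it is invariant under changes of coordinates and multiplication by units in each factor, and all its tangent spaces are ideals of $(\OO_n/\mm^{r+1})^k$.
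\end{defi}

After a choice of local coordinates on $X$, the $r$-jets of $P|_X$ at $k$ variable points define the multijet mapping from $X^k\times\widehat T$ to $(\OO_n/\mm^{r+1})^k$. Our transversality theorem reads as follows.

\begin{theo}\label{modular}
Let $W$ be modular. For a general $X$ the multijet mapping is transversal to $W$ at every $(x_1,\ldots,x_k,P)$ such that the $x_j$ are distinct points of tangency of $X$ and $Y_P$.
\end{theo}

\begin{proof}
Locally, $n$ of the affine coordinates serve as coordinates on $X_F$, and in these coordinates the jets are regular functions of $(F,P,x_j)$. Hence the tuples $(F,P,x_1,\ldots,x_k)$ with distinct points of tangency and multijet in $W$ form a constructible set. Split it into finitely many smooth varieties, and take $F$ general in the sense of Proposition \ref{key} for each of them.

For such a tuple over $F$, let $I_0\subset\OO$ be the preimage of the tangent space of $W$. It is an ideal of finite colength and contains all variations of $f$. By the invariance of $W$ it also contains $f$ and $\mm J(f)$. Proposition \ref{key} shows that $V_P$ maps onto $\OO/(I_0+J(f))$. Modulo $I_0$, the ideal $J(f)$ is spanned by the partial derivatives of $f$ at the individual points $x_j$, and these are the images of tangent vectors of $X^k$. This proves the transversality.
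\end{proof}

For the applications a version in terms of finite schemes is more convenient.

\begin{theo}\label{scheme}
Let $A$ be a finite-dimensional commutative $\C$-algebra. For a general $X$ the following holds. If $Y_P\in T$, and $Z\subset X\cap Y_P$ is a subscheme isomorphic to $\Spec A$ and supported at points of tangency, then $V_P$ maps onto the algebra of the scheme $Z\cap\Sing(X\cap Y_P)$. In particular this scheme has length at most $e$.
\end{theo}

\begin{proof}
Write $A=A^1\times\cdots\times A^k$ with local factors. The morphisms $\iota:\Spec A\to\PP^N$ form a scheme of finite type. Consider the triples $(F,P,\iota)$ such that $\iota$ is a closed embedding into $X_F\cap Y_P$, supported at points of tangency. They form a constructible set, which we split into finitely many families of tangencies. Take $F$ general for each of them.

Along an arc in one of these families, the restriction of $\iota_t$ to $\Spec A^j$ is given in the parametrization $\varphi_{j,t}$ by nilpotent elements $a_1(t),\ldots,a_n(t)\in A^j$. We have $f_t(a(t))=0$, and therefore
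$$\dot f(a)+\sum_l\frac{\partial f}{\partial u_l}(a)\,\dot a_l=0\quad\text{in }A^j.$$
Thus every variation of $f$ lies in $I=I_Z+J(f)$. The ideal $I$ contains $f$ and defines $Z\cap\Sing(X\cap Y_P)$, so Proposition \ref{key} gives the claim.
\end{proof}

\begin{re}\label{sharp}
Both the inequality $m<d_i$ and the smoothness of $Y$ at the points considered are needed. Let $X=\{F=0\}\subset\PP^3$ be a smooth surface of degree $d\ge6$, and let $\ell_1,\ldots,\ell_m$ be general linear forms. The curve $\{\ell_1\cdots\ell_m=0\}\subset X$ has $dm(m-1)/2$ nodes. For $m=d-1$ and for $m=d$ this is more than $\dim\PP(R_m)$. In the first case the nodes are singular points of $Y$. In the second case the curve is also cut out by $F+\ell_1\cdots\ell_d$, which defines a surface smooth at all the nodes.
\end{re}

\section{Singularities of the intersections}\label{secS}

The \emph{corank} of a point of tangency is the corank of the Hessian of $f$ there. We call the point \emph{simple} if the germ of $f$ is of type $A_l$, $D_l$, $E_6$, $E_7$ or $E_8$. We use two standard facts (see \cite[I.2.4]{gls}). A germ of corank $r$ can be written as
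\begin{equation}\label{split}
f=g(u_1,\ldots,u_r)+u_{r+1}^2+\cdots+u_n^2,\qquad g\in(u_1,\ldots,u_r)^3.
\end{equation}
If the singularity is isolated and not simple, then either $r\ge3$, or $r=2$ and in suitable coordinates $g$ belongs to $(u_1,u_2)^4$ or to $(u_1,u_2^2)^3$.

\begin{theo}\label{main}
There is a non-empty Zariski open set $U\subset\Omega$ such that for every $F\in U$ and every $Y_P\in T$:
\begin{enumerate}
\item there are finitely many points of tangency, they impose independent conditions on $V_P$, and their coranks $r_j$ satisfy
$$\sum_j\Big(1+\frac{r_j(r_j+1)}2\Big)\le e;$$
\item $T$ induces a simultaneous versal deformation of $X\cap Y_P$ at all simple points of tangency, so the sum of their Milnor numbers is at most $e$;
\item all points of tangency are simple if $e\le6$, or if $n=2$ and $e\le7$, or if $n=1$.
\end{enumerate}
\end{theo}

\begin{proof}
We apply Theorem \ref{scheme} to finitely many algebras and let $U$ be the intersection of the resulting open sets.

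(1) The algebras $\C^k$, $k\le e+1$, show that there are at most $e$ points of tangency and that they impose independent conditions. The points of tangency form an open subset of $\Sing(X\cap Y_P)$, so they are isolated singular points.

At each of them take coordinates as in (\ref{split}), and define $Z$ by the ideal $(u_1,\ldots,u_r)^3+(u_{r+1},\ldots,u_n)$, which contains $f$. Only finitely many isomorphism types of $Z$ arise. In the local algebra of $Z$, the image of $J(f)$ is spanned by the $r$ partial derivatives of $g$. So this point contributes at least $\binom{r+2}2-r=1+r(r+1)/2$ to the length of $Z\cap\Sing(X\cap Y_P)$.

(2) The Tjurina algebra of $A_l$ is $\C[u]/(u^l)$, and that of $D_l$ has the quotient $\C[u]/(u^{l-2})$. Theorem \ref{scheme} for $\C[u]/(u^{e+1})$ therefore shows that only types with $l\le e+2$ occur in these two series. Hence the product of the Tjurina algebras of the simple points of tangency belongs to a finite list. We apply Theorem \ref{scheme} to each algebra of this list, with $Z$ the corresponding part of $\Sing(X\cap Y_P)$.

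(3) For $n=1$ every isolated singularity is of type $A_l$. A point of corank at least $3$ requires $n\ge3$, and it requires $e\ge7$ by (1). For a non-simple point of corank $2$, define $Z$ by $u_3,\ldots,u_n$ and by the one of the two ideals above which contains $g$.

If $g\in(u_1,u_2)^4$, then $Z$ has length $10$ and the image of $J(f)$ is spanned by $g_{u_1},g_{u_2}$. This gives $e\ge8$. The ideal $(u_1,u_2^2)^3$ has colength $12$, and it consists of the series of order at least $6$ for the weights $2,1$. If $g$ belongs to it, then the image of $J(f)$ is spanned by $g_{u_1},u_2g_{u_1},g_{u_2}$. This gives $e\ge9$.
\end{proof}

For surfaces no restriction on the singularities is necessary. We recall what we need about a reduced plane curve germ $\{f=0\}$ with delta invariant $\delta$.

\begin{theo}[{\cite{wahl}, \cite{dh}, see also \cite[II.2]{gls}}]\label{wahl}
In the base of the semiuniversal deformation of $\{f=0\}$:
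\begin{enumerate}
\item the $\mu$-constant, or equisingular, stratum is smooth, and its tangent space is $I^{es}/((f)+J(f))$ for an ideal $I^{es}\subset\OO_2$;
\item the $\delta$-constant stratum has pure codimension $\delta$.
\end{enumerate}
The colength $\tau^{es}$ of $I^{es}$ satisfies $\tau^{es}\ge\delta$, and for a singular germ equality holds only in the case of a node.
\end{theo}

\begin{theo}\label{surfaces}
Let $n=2$. For a general $X$ and every $Y_P\in T$, the space $V_P$ maps onto $\prod_j\OO_{X,x_j}/I^{es}_j$, where $x_j$ runs over all points of tangency. Consequently, the germ of the locus in $T$ along which all these singularities deform equisingularly is smooth of codimension $\sum_j\tau_j^{es}$.
\end{theo}

\begin{proof}
By Theorem \ref{main} we may assume that there are $k\le e$ points of tangency, all isolated. Consider all tuples $(F,P,x_1,\ldots,x_k)$ with distinct isolated points of tangency. The Milnor numbers at the $x_j$ are upper semicontinuous in the Zariski topology. Hence this set splits into finitely many families of tangencies on which they are constant.

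By Theorem \ref{wahl}(1), all variations of $f$ along such a family lie in $I=\prod I_j^{es}$. Proposition \ref{key} gives the surjectivity. It says that the map from $T$ to the product of the semiuniversal bases is transversal to the product of the equisingular strata, and the second assertion follows.
\end{proof}

\begin{co}\label{severi}
Let $X$ be a general surface as above, and let $T^\circ\subset T$ be the open set of hypersurfaces which are smooth at their points on $X$. Then $X\cap Y$ is reduced for all $Y\in T^\circ$. The locus $T^\circ_\delta$ where this curve has total delta invariant $\delta$ is empty or of pure codimension $\delta$, and the curves with $\delta$ nodes form a smooth dense open subset of it.
\end{co}

\begin{proof}
For $Y\in T^\circ$ all singular points of $X\cap Y$ are points of tangency. They are finite in number, so the curve is reduced. By Theorem \ref{wahl}(2), each component of $T^\circ_\delta$ has codimension at most $\delta$. Near its general point the component is an equisingular family, so by Theorem \ref{surfaces} its codimension is at least $\sum\tau^{es}_j\ge\delta$. Equality must hold, and hence all singularities are nodes. The smoothness at nodal curves is again Theorem \ref{surfaces}.
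\end{proof}

\section{The dual variety}\label{secD}

In this section $T$ is the space of all hyperplanes. Thus $m=1$, $e=N$, the degrees $d_i\ge2$ are arbitrary, and every singular point of a hyperplane section is a point of tangency. The dual variety $X^*\subset T$ consists of the hyperplanes $H$ for which $X\cap H$ is singular.

\begin{co}\label{dual}
Let $X\subset\PP^N$ be a general complete intersection of degrees $d_i\ge2$, and let $H\in X^*$. The points at which $H$ is tangent to $X$ are linearly independent. If they are all simple, then the germ of $X^*$ at $H$ is the preimage under a submersion of the discriminant in the product of their semiuniversal bases. This is the case for every $H$ if $N\le6$, if $X$ is a surface and $N\le7$, or if $X$ is a curve.
\end{co}

\begin{proof}
The singular points of sections close to $X\cap H$ lie close to those of $X\cap H$. So all assertions follow from Theorem \ref{main}.
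\end{proof}

We next decide which singularities occur. Fix a collection $\alpha$ of $k\ge1$ isolated hypersurface singularities in $(\C^n,0)$, not necessarily simple. Let $A^1,\ldots,A^k$ be their Tjurina algebras, $A=\prod A^j$ and $\tau(\alpha)=\dim A$. We say that $H$ is \emph{of type $\alpha$} if the singularities of $X\cap H$ are, up to isomorphism, exactly those of $\alpha$.

By the theorem of Mather and Yau \cite{my}, an isolated hypersurface singularity in $(\C^n,0)$ is determined by its Tjurina algebra. Hence $H$ is of type $\alpha$ if and only if $\Sing(X\cap H)\cong\Spec A$.

\begin{lem}\label{example}
Assume that $d_c\ge4$ and $\tau(\alpha)\le N$. There are $F\in\Omega$ and a hyperplane $H$ of type $\alpha$ for $X_F$ such that $R_1$ maps onto the algebra of $\Sing(X_F\cap H)$.
\end{lem}

\begin{proof}
Let $y_0,\ldots,y_N$ be the coordinates of $\PP^N$, let $H=\{y_N=0\}$, and use the chart $y_0=1$. Choose $a_1,\ldots,a_{N-1}$ which together with $1$ span $A$. The substitution $y_i\mapsto a_i$ defines a subscheme $Z\cong\Spec A$ of $H$, with ideal $I\subset\C[y_1,\ldots,y_{N-1}]$ and support $p_1,\ldots,p_k$.

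Every monomial $y_iy_l$ is congruent modulo $I$ to a polynomial of degree at most one. Hence $I$ is generated in degree at most two, and the corresponding quadrics have no common zero at infinity. Thus the sheaf $\II_Z(2)$ on $H$ is globally generated. Moreover, the $A$-module $I/I^2$ is spanned by polynomials of degree at most three, so these polynomials map onto the quotient by $I^2$.

The embedding dimension of each $A^j$ is at most $n=(N-1)-(c-1)$. Therefore general $G_i\in H^0(\II_Z(d_i))$, $i<c$, have independent differentials at the points $p_j$. By Bertini's theorem they define a smooth $n$-dimensional variety $M\subset H$ containing $Z$. For $c=1$ we have $M=H$.

Any two surjections $\OO_n\to A^j$ differ by an automorphism of $\OO_n$. Indeed, for each of them there are coordinates consisting of lifts of fixed minimal generators of the maximal ideal of $A^j$ and of elements of the kernel. So there is a germ $g_j\in\OO_{M,p_j}$ whose Tjurina ideal is $I_j=I\OO_{M,p_j}$. Choose a cubic form $G$ with $G\equiv g_j\pmod{I_j^2}$ for all $j$, and let
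$$G_c\in y_0^{d_c-3}G+H^0(\II_Z^2(d_c))$$
be general. Since $d_c\ge4$, the sheaf $\II_Z^2(d_c)$ is globally generated. In particular $M\cap\{G_c=0\}$ is smooth outside $Z$.

At $p_j$ we have $G_c|_M=g_j+h_j$ with $h_j\in I_j^2$, so the Tjurina ideal of this germ is contained in $I_j$. Equality is an open condition on $G_c$. By Nakayama's lemma it holds when $h_j\in\mm I_j^2$, because then $h_j$ and its derivatives lie in $\mm I_j$. Such a $G_c$ exists by global generation. Hence for a general $G_c$ the singular scheme of $M\cap\{G_c=0\}$ is $Z$.

Finally put $F_i=G_i+y_NG_i'$ with general $G_i'\in R_{d_i-1}$. The scheme $X_F$ is smooth outside $H$ by Bertini's theorem, and along $H\setminus Z$ because its hyperplane section is smooth there. At $p_j$ the differentials of $G_1,\ldots,G_c$ on $H$ have rank $c-1$, and a general value of $G_c'(p_j)$ makes $dF_1,\ldots,dF_c$ independent.
\end{proof}

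\begin{theo}\label{types}
Let $\alpha$ be a collection of isolated hypersurface singularities in $(\C^n,0)$. Assume that all $d_i\ge2$ and $\max d_i\ge4$. Then a general $X$ has a hyperplane section of type $\alpha$ if and only if
$$\tau(\alpha)\le N.$$
The hyperplanes deform all such sections versally, and these sections, with their singular points marked, form a smooth variety of dimension $N-\tau(\alpha)$. If $X$ is a hypersurface and $\tau(\alpha)=N$, then the monodromy permutes them transitively.
\end{theo}

\begin{proof}
Apply Theorem \ref{scheme} to $A$, with $Z=\Sing(X\cap H)$. For a general $X$ and every $H$ of type $\alpha$ we find that $R_1$ maps onto $A$. This gives the inequality $\tau(\alpha)\le N$ and the versality. Versality means that the multijet mapping is transversal to the contact orbit of $\alpha$, which has codimension $kn+\tau(\alpha)$. The assertion on the dimension follows.

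Conversely, let $\tau(\alpha)\le N$, and take $(F,H)$ from Lemma \ref{example}. The sections $X_{F'}\cap H'$, for $(F',H')$ near $(F,H)$, define a holomorphic map to the product of the semiuniversal bases of $\alpha$. This map is a submersion already in the variable $H'$. By the implicit function theorem, every $X_{F'}$ near $X_F$ has a hyperplane section of type $\alpha$. The set of all $F'$ with this property is constructible, being the projection of the set of triples $(F',H',\iota)$ where $\iota$ embeds $\Spec A$ onto $\Sing(X_{F'}\cap H')$. So it contains a non-empty Zariski open set.

Now let $c=1$. Consider the set $\mathcal R$ of pairs $(F,H)$ such that $H$ is of type $\alpha$ and $R_1$ maps onto the algebra of $Z=\Sing(X_F\cap H)$. The pair $(Z,H)$ is determined by a linear surjection $R_1\to A$ and a non-zero vector in its kernel. The group $GL(R_1)$ acts transitively on such data.

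For fixed $(Z,H)$, the inclusion $Z\subset\Sing(X_F\cap H)$ is a linear condition on $F$, and equality is an open condition among its solutions. Hence $\mathcal R$ is the image of the product of $GL(R_1)$ and an open subset of a vector space, so it is irreducible. By the first paragraph, its fibre over a general $F$ consists of all hyperplanes of type $\alpha$. For $\tau(\alpha)=N$ this fibre is finite, and irreducibility gives the transitivity of the monodromy.
\end{proof}

\begin{re}
The existence statement fails for cubics. A plane cubic cannot have both a node and a cusp, although $\tau=3$ for this collection. Versality and the inequality $\tau(\alpha)\le N$ hold for all $d_i\ge2$, as the proof shows.
\end{re}

\section{Real varieties}\label{secR}

The real points of $\Omega$ are Zariski dense, so our results apply to all real $F$ outside a proper algebraic subset. We use this for the functions $\rho_a(y)=|y-a|^2$, $a\in\R^N$, on the real affine part $X_\R=X\cap\R^N$.

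\begin{theo}\label{real}
Let $X$ be a general real complete intersection of degrees $d_i\ge3$. For $a\in\R^N$ and $s>0$, let $S$ be the set of critical points of $\rho_a|_{X_\R}$ with critical value $s$. Then for all $a$ and $s$:
\begin{enumerate}
\item $S$ is affinely independent, and the coranks of its points satisfy
$$\sum_j\Big(1+\frac{r_j(r_j+1)}2\Big)\le N+1;$$
\item the functions $1,y_1,\ldots,y_N$ span the product of the Milnor algebras of the simple critical points in $S$;
\item if $N\le5$, then all points of $S$ are simple.
\end{enumerate}
\end{theo}

\begin{proof}
Let $T$ be the family of complex spheres $\sum(y_i-a_i)^2=s$ with $s\ne0$. Here $m=2$ and $e=N+1$, all members of $T$ are smooth, and $V_P$ is spanned by $P,1,y_1,\ldots,y_N$. The points of $S$ are points of tangency, so Theorem \ref{main} applies to them. Since $P$ maps to zero in the Tjurina algebras, only the affine functions contribute to the surjections given there. Simple singularities are weighted homogeneous, so their Milnor and Tjurina algebras coincide. It remains to note that a real linear map is onto if its complexification is.
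\end{proof}

Assertion (2) is the versality condition from which the normal forms of focal sets and medial axes of generic smooth submanifolds are derived in \cite{lo,wall,ma2}. Assertion (1) has the following consequence in every dimension.

\begin{co}
If $X$ is a general real complete intersection of degrees $d_i\ge3$, then every point of $\R^N$ has at most $N+1$ nearest points on $X_\R$, and they are affinely independent.
\end{co}

\end{document}
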